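\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Hyperbolicity of semigroups and Fourier type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47D06; Secondary 42B15, 46B07}

\begin{abstract}
On a Banach space, a bound for the resolvent of the generator on the
imaginary axis gives hyperbolicity only for sufficiently smooth solutions.
We find the exact amount of smoothness that is needed. It is determined by
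Fourier type, so that the theorem of L.~Weis and V.~Wrobel has a converse.
On $L_q$ the amount is $|2/q-1|$, and positivity of the semigroup does not
reduce it. We also show that the Gearhart--Pr\"uss formula for the growth
bound does not characterize Hilbert spaces among the spaces with an
unconditional basis.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ generate a strongly continuous semigroup $\T=(T_t)_{t\ge0}$ on a
complex Banach space $X$, and let $R(\lambda)$ be its resolvent.

If $X$ is a Hilbert space, then $\T$ is hyperbolic precisely when $R$ is
bounded on the imaginary axis \cite{Gear,Herbst,Pruss}. In particular, the
growth bound $\omega_0(\T)$ is equal to the abscissa $s_0(A)$ of boundedness
of the resolvent. Both statements fail on general Banach spaces, and even on
$L_q$, see \cite[Section 5.2]{ABHN}. What survives is that the resolvent
controls the solutions starting in the domain $X_\alpha$ of a fractional power
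of $A$, provided $\alpha$ is large enough. The purpose of this paper is to
find the smallest such $\alpha$. We call it the loss of smoothness.

We first recall what is known. Following M.~Kaashoek and S.~Verduyn Lunel
\cite{KVL} and M.~Hieber \cite{Hieber}, Y.~Latushkin and R.~Shvidkoy
\cite{LS} proved that $\T$ is hyperbolic if and only if $R(i\cdot)$ is a
Fourier multiplier on $L_p(\R;X)$. They also showed that multipliers from
$L_p(\R;X_\alpha)$ to $L_p(\R;X)$ describe the dichotomy of smooth solutions
and their growth bound $\omega_\alpha(\T)$. Thus the problem is to decide when
a bounded resolvent is automatically a multiplier of this kind.

The best sufficient condition is due to L.~Weis and V.~Wrobel \cite{WW}, see
also \cite{NSW}. If $X$ has Fourier type $p$, then
\begin{equation}\label{WW}
\omega_\alpha(\T)\le s_0(A)\quad\text{for}\quad\alpha\ge\frac2p-1 .
\end{equation}
An example on $L_p\cap L_{p'}$ shows that the exponent cannot be lowered for
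all spaces of Fourier type $p$ at once. This says nothing about a given space.
In fact, J.~van Neerven \cite{vN} obtained the exponent $1/p_1-1/p_2$ for
spaces of type $p_1$ and cotype $p_2$, under the stronger assumption that the
resolvent is $\gamma$-bounded. On $L_q$ this is only one half of the exponent in
\eqref{WW}. J.~Rozendaal and M.~Veraar \cite{RV} derived both results from
$(L_p,L_q)$ multiplier theorems. To our knowledge, it has remained open whether
$\gamma$-boundedness can be dropped, and what the loss of smoothness on
$L_q$ is.

We prove that Fourier type is necessary for \eqref{WW} as well as sufficient.
Let $p(X)$ be the supremum of the Fourier types of $X$. For every Banach space
$X$ and every $\alpha>0$ the following are equivalent (Theorem~\ref{main} and
Corollary~\ref{anyX}):
\begin{enumerate}
\item[(i)] $\omega_\alpha(\T)\le s_0(A)$ for all semigroups on $\ell_2(X)$;
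\item[(ii)] $\alpha\ge 2/p(X)-1$.
\end{enumerate}
The same threshold governs hyperbolicity. For $L_q$, $\ell_q$ and the
Schatten classes one may take the space itself in (i), and the loss is exactly
$|2/q-1|$. In particular, van Neerven's theorem is false without
$\gamma$-boundedness.

The proof has two ingredients. The first is that resolvents are no better
than arbitrary bounded symbols: in Lemma~\ref{realize} any operator-valued
multiplier on the cyclic group of order $2^n$ is built into a generator with
bounded resolvent, at a cost that does not depend on $n$. The construction
combines the Jordan blocks of J.~Zabczyk \cite{Zab} with the factorization
used in the fast Fourier transform \cite{CT}. The effect it exploits is an
operator-valued form of the Wiener--Pitt phenomenon, cf.\ \cite{Zaf}. The
second ingredient, proved in Section~\ref{fourier}, is that $p(X)$ can be read
off from the norms of the finite Fourier transforms on $\ell_2^N(X)$. Here we
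use an averaging idea of J.~Bourgain \cite{B1,B2}.

L.~Weis \cite{Weis} proved that $\omega_0(\T)$ equals the spectral bound for
positive semigroups on $L_q$. S.~Montgomery-Smith \cite{MS} showed that their
dichotomy is not determined by the spectrum. In Section~\ref{positive} we
show that, as far as hyperbolicity is concerned, positive semigroups suffer
the full loss $|2/q-1|$.

Finally, the passage from $X$ to $\ell_2(X)$ in (i) cannot be omitted. There
is no loss on the spaces considered by H.~Lotz \cite{Lotz}, or on hereditarily
indecomposable spaces \cite{RR}, but none of these has an unconditional basis.
N.~Kalton and G.~Lancien \cite{KL} proved that, among the spaces with such a
basis, the Hilbert space theorem on maximal regularity holds only on
$\ell_2$. In Section~\ref{few} we show that the analogous statement for the
formula $\omega_0(\T)=s_0(A)$ is false.

\section{Characterization of the loss of smoothness}\label{char}

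All Banach spaces are complex and nonzero. We use the following notation:
\begin{itemize}
\item $\omega$ is a fixed number with $\omega>\max\{\omega_0(\T),0\}$,
$A_\omega=\omega-A$, and $X_\alpha=D(A_\omega^\alpha)$ with the norm
$\|x\|_\alpha=\|A_\omega^\alpha x\|$;
\item $\omega_\alpha(\T)=\inf\{a:\sup_{t\ge0}e^{-at}\|T_tA_\omega^{-\alpha}\|<\infty\}$;
\item $s_0(A)$ is the infimum of all $a$ such that $R$ exists and is bounded
on $\{\re\lambda>a\}$;
\item $\hat f(s)=\int_\R f(t)e^{-ist}dt$, and $\check f$ is the inverse
transform;
\item $X$ has Fourier type $r\in[1,2]$ if $f\mapsto\hat f$ is bounded from
$L_r(\R;X)$ to $L_{r'}(\R;X)$; $p(X)$ is the supremum of these $r$, and
$\beta(X)=2/p(X)-1$;
\item $\ell_q(Y)$, $1\le q\le\infty$, is the infinite $\ell_q$-sum of copies of
$Y$; for $q=\infty$ all infinite sums are $c_0$-sums;
\item $\ex(x)=e^{2\pi ix}$, $\Z_N=\Z/N\Z$, and
$F_Nx(k)=N^{-1/2}\sum_{j\in\Z_N}\ex(-jk/N)x(j)$;
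\item $\varphi_q(N)$ is the norm of $F_N$ on $\ell_q(\Z_N;X)$.
\end{itemize}

We need two standard facts. The first is the moment inequality
\cite[Section II.5]{EN}: for $0<\alpha<\alpha'$, $\theta=\alpha/\alpha'$ and
every bounded $V$ commuting with the resolvent,
\begin{equation}\label{moment}
\|x\|_\alpha\le C\|x\|^{1-\theta}\|x\|_{\alpha'}^\theta,\qquad
\|VA_\omega^{-\alpha}\|\le C\|V\|^{1-\theta}\|VA_\omega^{-\alpha'}\|^\theta .
\end{equation}
The second is that $X$ has Fourier type $r$ if and only if the Fourier
transform maps $\ell_r(\Z;X)$ boundedly into $L_{r'}(\R/\Z;X)$, see
\cite{Konig} or \cite[Section 2.4]{HNVW}. In this case
\begin{equation}\label{HY}
\|F_Nx\|_{r'}\le CN^{1/2-1/r}\|x\|_r
\end{equation}
for all $N$. Indeed, a trigonometric polynomial of degree less than $N$ is
reproduced by the de la Vall\'ee Poussin kernel, so the $L_{r'}$-mean of its
values at the points $k/N$ is dominated by its $L_{r'}$-norm. Conversely, if
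\eqref{HY} holds with one constant for infinitely many $N$, then $X$ has
Fourier type $r$, by convergence of Riemann sums.

Suppose $R$ exists and is bounded on $i\R$. Then it is bounded on a strip
$|\re\lambda|\le\rho_0$. Write $R_\rho(s)=R(\rho+is)$, and let $G(\cdot)x$ be
the distribution $(R_0x)^\vee$. By Cauchy's theorem
\begin{equation}\label{shift}
(R_\rho x)^\vee(t)=e^{-\rho t}G(t)x,\qquad|\rho|\le\rho_0,
\end{equation}
see \cite[Lemma 2.6]{LS}.

\begin{definition}
A semigroup whose resolvent is bounded on $i\R$ is called $\alpha$-hyperbolic
if there are $K,\rho>0$ such that, for every $x\in X_\alpha$, the distribution
$G(\cdot)x$ is a function and $\|G(t)x\|\le Ke^{-\rho|t|}\|x\|_\alpha$ a.e.
\end{definition}

This is the property characterized by multipliers in \cite[Theorem 3.1]{LS}.
For $\alpha=0$ it is the usual hyperbolicity, and $G$ is the Green's function.
If $s_0(A)<0$, then \eqref{shift} holds for all $\rho\ge0$, whence $G(t)=T_t$
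for $t>0$ and $G(t)=0$ for $t<0$. In this case $\T$ is $\alpha$-hyperbolic if
and only if $\omega_\alpha(\T)<0$.

Our first lemma is the two-sided form of \eqref{WW}. The argument is known,
cf.\ \cite{NSW,RV}, and is included for completeness.

\begin{lemma}\label{suff}
Let $X$ have Fourier type $r$ and let $\alpha>2/r-1$. If $R$ is bounded on
$i\R$, then $\T$ is $\alpha$-hyperbolic.
\end{lemma}

\begin{proof}
We may assume that $\alpha\le1$ if $r>1$, and that $\alpha\le2$ if $r=1$. By
the resolvent identity and \eqref{moment},
\[
\|R_\rho(s)A_\omega^{-\theta}\|\le C(1+|s|)^{-\theta},\qquad0\le\theta\le1,
\]
for $|\rho|\le\rho_0$ and for $\rho=\omega$. Put $k(t)=e^{-\omega t}T_t$ for
$t>0$ and $k(t)=0$ for $t<0$, so that $R_\omega y=(ky)^\wedge$. Fix
$x\in X_\alpha$ and $|\rho|\le\rho_0$, and let $h=R_\rho R_\omega x$.

We claim that $\|h\|_{L_r}\le C\|x\|_\alpha$. If $r>1$, write
$h=R_\rho A_\omega^{-\alpha}\cdot R_\omega A_\omega^\alpha x$. The
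$L_{r'}$-norm of the second factor is at most $C\|x\|_\alpha$, and H\"older's
inequality applies because $\alpha>1/r-1/r'$. If $r=1$, use the decay estimate
with $\theta=\alpha/2$ for each of the two resolvents.

It follows that $\|\check h\|_{L_{r'}}\le C\|x\|_\alpha$. The resolvent identity
gives
\[
(R_\rho x)^\vee(t)=k(t)x+(\omega-\rho)tk(t)x+(\omega-\rho)^2(k*\check h)(t),
\]
and the right-hand side is bounded by $C\|x\|_\alpha$. It remains to use
\eqref{shift} with $\rho=\pm\rho_0$.
\end{proof}

The next three lemmas prepare the converse. For $m:\Z_N\to\mathcal L(Y)$ we
denote by $\|m\|_{\mathcal M_q}$ the norm of $F_N^{-1}mF_N$ on
$\ell_q(\Z_N;Y)$.

\begin{lemma}\label{mult}
Let $Y=\ell_q(\Z_N;X)$. There are operators $m(k)\in\mathcal L(Y)$,
$k\in\Z_N$, of rank one and norm one, such that
$\|m\|_{\mathcal M_q}\ge\varphi_q(N)^2/4$.
\end{lemma}

\begin{proof}
The operators $F_N$ and $F_N^{-1}$ differ by a reflection and have the same
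norm $\varphi=\varphi_q(N)$. Choose $x,y\in\ell_q(\Z_N;X)$ with
$\|F_Nx\|=\|F_Ny\|=1$, $\|x\|\le2/\varphi$ and $\|y\|\ge\varphi/2$. Define
$f,g:\Z_N\to Y$ by
\[
f(j)=\big(\ex(-jl/N)x(j)\big)_{l\in\Z_N},\qquad
g(j)=\big(\ex(-jl/N)y(j)\big)_{l\in\Z_N}.
\]
Then $F_Nf(k)=(F_Nx(k+l))_l$ is a unit vector of $Y$ for every $k$, and so is
$F_Ng(k)$. Let $m(k)$ be an operator of rank one and norm one that sends the
first vector to the second. The multiplier $m$ sends $f$ to $g$, and
$\|g\|/\|f\|=\|y\|/\|x\|\ge\varphi^2/4$.
\end{proof}

Let $S$ be an isometry of a Banach space with $S^M=I$. The operators
\[
\Pi_k=\frac1M\sum_{j=0}^{M-1}\ex(-jk/M)S^j,\qquad k\in\Z_M,
\]
are contractive projections with sum $I$, and $S\Pi_k=\ex(k/M)\Pi_k$.

\begin{lemma}\label{far}
There is an absolute constant $c>0$ with the following property. If
$D=cM(S-I)$ and $\re\lambda>0$, then
$\|(\lambda-D)^{-1}(I-\Pi_k)\|\le1/4$ for some $k\in\Z_M$.
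\end{lemma}

\begin{proof}
Let $w=cM/(\lambda+cM)$, so that $0<|w|<1$. Choose $k$ such that
$w\,\ex(k/M)=e^{-\zeta/M}$ with $\re\zeta>0$ and $|\im\zeta|\le\pi$, and put
$S_1=\ex(-k/M)S$. Since $S_1^M=I$,
\[
(\lambda-D)^{-1}=\frac{w}{cM}(I-wS)^{-1}
=\frac{w}{cM(1-e^{-\zeta})}\sum_{j=0}^{M-1}e^{-j\zeta/M}S_1^j .
\]
As $\sum_jS_1^j=M\Pi_k$, we may replace $e^{-j\zeta/M}$ by $e^{-j\zeta/M}-1$
after multiplying by $I-\Pi_k$. Hence
\[
\|(\lambda-D)^{-1}(I-\Pi_k)\|\le\frac2c\cdot
\frac{\min\{|\zeta|,2\}}{|1-e^{-\zeta}|}.
\]
The last quotient is bounded on the half-strip $\re\zeta>0$,
$|\im\zeta|\le\pi$.
\end{proof}

\begin{lemma}\label{realize}
Let $1\le q\le\infty$, $N=2^n$ and $J=2n+1$. Suppose
$m:\Z_N\to\mathcal L(Y)$ and $\|m(k)\|\le1$ for all $k$. Then there are a finite
$\ell_q$-sum $E$ of copies of $Y$, a bounded operator $A$ on $E$, and a vector
$x\in E$ such that
\begin{enumerate}
\item[a)] $\|e^{tA}\|\le e^{2t}$ for $t\ge0$;
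\item[b)] $\|(\lambda-A)^{-1}\|\le\frac12+(\re\lambda-1)^{-1}$ for
$\re\lambda>1$;
\item[c)] $\|x\|\le1$, $\|Ax\|\le\pi cN+2$, and
\[
\|e^{tA}x\|\ge\frac14\|m\|_{\mathcal M_q}\frac{t^J}{J!},\qquad0\le t\le J .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be a multiple of $N$, to be chosen at the end. Let
$H=\ell_q(\Z_M;Y)$, where $\Z_M$ carries the normalized counting measure, and
let $Sh(j)=h(j+1)$. For a divisor $d$ of $N$ and $a\in\Z_d$ put
\begin{equation}\label{Q}
Q_{d,a}=\sum_{k\equiv a\ (d)}\Pi_k=\frac1d\sum_{l=0}^{d-1}\ex(-al/d)S^{lM/d}.
\end{equation}
The second expression shows that these projections are contractive.

Let $d_i=d_{J-i}=2^i$ for $0\le i\le n$. Put $E_i=\ell_q(\Z_{d_i};H)$, with the
counting measure on $\Z_{d_i}$, and let $E$ be the $\ell_q$-sum of
$E_0,\dots,E_J$. Define $B$ to be zero on $E_J$ and to map $E_i$ to $E_{i+1}$
by the rule
\[
(Bh)_a=\begin{cases}
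Q_{d_{i+1},a}\,h_{a\bmod d_i},& i<n,\\[2pt]
m(a)Q_{N,a}\,h_a,& i=n,\\[2pt]
\sum_{b\equiv a\ (d_{i+1})}Q_{d_i,b}\,h_b,& n<i<J .
\end{cases}
\]
The last sum has two terms. Thus the first $n$ steps split a function into its
residue classes of frequencies, the middle step applies $m$, and the last $n$
steps put the pieces together. We let $S$ and $\Pi_k$ act on $E$
componentwise. They commute with $B$, and $B$ has the following properties.

First, $\|B\|\le2$, since the three kinds of steps have norms at most
$2^{1/q}$, $1$ and $2^{1/q'}$. Second, $B$ is a contraction on the range of each
$\Pi_k$. Indeed, on this range $B$ moves the component of $E_i$ with index
$k\bmod d_i$ to the position $k\bmod d_{i+1}$ in $E_{i+1}$, applies
$m(k\bmod N)$ to it if $i=n$, and annihilates all other components. Third,
$B^{J+1}=0$, and $B^J$ acts from $E_0=H$ to $E_J=H$ as
$\sum_{a\in\Z_N}m(a)Q_{N,a}$.

Put $A=D+B$, with $D$ as in Lemma~\ref{far}. The operators $e^{tD}$ are
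contractions and $e^{tA}=e^{tD}e^{tB}$, which proves a). For $\re\lambda>1$ we
have
\[
(\lambda-A)^{-1}=\sum_{j=0}^JB^j(\lambda-D)^{-j-1}.
\]
Take $k$ from Lemma~\ref{far}. The product of this sum with $I-\Pi_k$ has norm
at most $\sum2^j4^{-j-1}\le1/2$. On the range of $\Pi_k$ the operator $D$ is a
scalar with nonpositive real part and $B$ is a contraction. So the product with
$\Pi_k$ has norm at most $\sum(\re\lambda)^{-j-1}\le(\re\lambda-1)^{-1}$. This
proves b).

For c), give $\Z_N$ the normalized counting measure, and choose
$f\in\ell_q(\Z_N;Y)$ of norm one such that $g=F_N^{-1}mF_Nf$ has norm at least
$\frac12\|m\|_{\mathcal M_q}$. With each $h:\Z_N\to Y$ we associate the
Lipschitz function on $\R/\Z$
\[
\tilde h(\theta)=\sin\pi(N\theta-l)\cdot h(l),\qquad l\le N\theta\le l+1,
\]
and its samples $h^M(j)=\tilde h(j/M)$. Let $x=f^M\in E_0$. Then $\|x\|\le1$ and
$\|(S-I)x\|\le\pi N/M$, so $\|Ax\|\le\pi cN+2$. The operator $S^{M/N}$ acts on
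$h^M$ as the unit shift acts on $h$. Hence \eqref{Q} gives $B^Jx=g^M$, and the
component of $e^{tA}x$ in $E_J$ is
\[
\frac{t^J}{J!}\,e^{tD}g^M .
\]
Now $(e^{tD}g^M)(j)$ is the expectation of $\tilde g((j+\nu)/M)$, where $\nu$ is
a Poisson variable with mean $ctM$. It differs from $\tilde g(j/M+ct)$ by at
most $\operatorname{Lip}(\tilde g)\sqrt{ct/M}$. Therefore, as $M\to\infty$,
\[
\|e^{tD}g^M\|\to\|\tilde g\|_{L_q}\ge\frac2\pi\|g\|
\]
uniformly for $0\le t\le J$. We choose $M$ so large that
$\|e^{tD}g^M\|\ge\frac12\|g\|$ for these $t$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $X=\ell_q(Y)$, where $Y$ is any Banach space and $1\le q\le\infty$. For
every $\alpha>0$ the following conditions are equivalent:
\begin{enumerate}
\item[1)] $\alpha\ge\beta(X)$;
\item[2)] every semigroup on $X$ whose resolvent is bounded on $i\R$ is
$\alpha'$-hyperbolic for all $\alpha'>\alpha$;
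\item[3)] $\omega_\alpha(\T)\le s_0(A)$ for every semigroup on $X$.
\end{enumerate}
Moreover, there is a semigroup on $X$ with $\|T_t\|\le e^{2t}$ such that
\begin{equation}\label{gap}
s_0(A)\le1,\qquad\omega_\alpha(\T)\ge2^{(\beta(X)-\alpha)/2}
\quad\text{for all }0\le\alpha<\beta(X).
\end{equation}
\end{theorem}

\begin{proof}
1)$\Rightarrow$2). If $\alpha'>\beta(X)$, then $X$ has a Fourier type $r$ with
$\alpha'>2/r-1$, and Lemma~\ref{suff} applies.

2)$\Rightarrow$3). Let $a>s_0(A)$. Applying 2) to the generator $A-a$ we get
$\omega_{\alpha'}(\T)<a$ for all $\alpha'>\alpha$. By \eqref{moment},
\[
\omega_\alpha(\T)\le\Big(1-\frac\alpha{\alpha'}\Big)\omega+\frac\alpha{\alpha'}\,a .
\]
Let $\alpha'\downarrow\alpha$ and then $a\downarrow s_0(A)$.

3)$\Rightarrow$1). It is enough to construct a semigroup satisfying
\eqref{gap}. Write $\beta=\beta(X)$. By Theorem~\ref{typethm}, proved in the next
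section,
\begin{equation}\label{growth2}
\limsup_{n\to\infty}\frac1n\log_2\varphi_2(2^n)\ge\frac\beta2 .
\end{equation}
We need the same inequality for $\varphi_q$. Let $r$ be a Fourier type of $X$.
Since $X$ contains $\ell_q$, whose Fourier types do not exceed $\min\{q,q'\}$, we
have $r\le q'\le r'$. By \eqref{HY} and H\"older's inequality,
\[
\varphi_{q'}(N)\le N^{1/q'-1/r'}\cdot CN^{1/2-1/r}\cdot N^{1/r-1/q'}
=CN^{1/r-1/2}.
\]
So $\limsup n^{-1}\log_2\varphi_{q'}(2^n)\le\beta/2$. By the Riesz--Thorin
theorem $\varphi_2^2\le\varphi_q\varphi_{q'}$, and thus \eqref{growth2} holds
with $\varphi_q$ in place of $\varphi_2$.

For each $n\ge1$ let $m_n$ be the symbol given by Lemma~\ref{mult} for $N=2^n$,
and let $E^{(n)}$, $A_n$, $x_n$ be given by Lemma~\ref{realize} for $m_n$. Each
$E^{(n)}$ is a finite $\ell_q$-sum of copies of $X$. Therefore the $\ell_q$-sum
of these spaces is isometric to $X$. By a), the operators
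$T_t=\bigoplus_ne^{tA_n}$ form a strongly continuous semigroup on it, with
$\|T_t\|\le e^{2t}$. By b), its generator satisfies $s_0(A)\le1$.

Let $0\le\alpha<\beta'<\beta$; note that $\beta\le1$. For infinitely many $n$ we
have $\|m_n\|_{\mathcal M_q}\ge2^{\beta'n}$. Also $\|x_n\|_\alpha\le C2^{\alpha n}$,
by c) and \eqref{moment}. Put $b=2^{(\beta'-\alpha)/2}>1$, $J=2n+1$ and $t_n=J/b$.
For these $n$, by c) and Stirling's formula,
\[
\frac{\|T_{t_n}x_n\|}{\|x_n\|_\alpha}\ge\frac{b^{2n}}{4C}\cdot\frac{t_n^J}{J!}
=\frac1{4Cb}\cdot\frac{J^J}{J!}\ge\frac{e^{bt_n}}{4Cbe\sqrt J}.
\]
Hence $\omega_\alpha(\T)\ge b$. Letting $\beta'\uparrow\beta$ we obtain
\eqref{gap}.
\end{proof}

By Minkowski's inequality, $X$ and $\ell_2(X)$ have the same Fourier types. So
the theorem characterizes $p(X)$ for an arbitrary space.

\begin{corollary}\label{anyX}
Let $X$ be a Banach space and $\alpha>0$. Then $\omega_\alpha(\T)\le s_0(A)$ for
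every semigroup on $\ell_2(X)$ if and only if $\alpha\ge2/p(X)-1$.
\end{corollary}

\begin{corollary}\label{Lq}
Let $X$ be an infinite-dimensional space $L_q(\mu)$ or the Schatten class
$S_q$, where $1\le q<\infty$, and let $\alpha\ge0$. Then
$\omega_\alpha(\T)\le s_0(A)$ for every semigroup on $X$ if and only if
$\alpha\ge|2/q-1|$.
\end{corollary}

\begin{proof}
The space $X$ has Fourier type $\min\{q,q'\}$, so sufficiency is \eqref{WW}. It
also contains a complemented copy of $\ell_q$, and $\beta(\ell_q)=|2/q-1|$. Take
the semigroup \eqref{gap} on this copy and the identity on a complement.
\end{proof}

\begin{remark}
The space $L_q$ has type $p_1=\min\{q,2\}$ and cotype $p_2=\max\{q,2\}$, and
$1/p_1-1/p_2=\frac12|2/q-1|$. Thus, for every $q\ne2$, the result of \cite{vN}
fails if the resolvent is only assumed to be bounded.
\end{remark}

\begin{remark}
Theorem~\ref{main} settles the endpoint $\alpha=\beta(X)>0$ for growth bounds.
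It does not decide whether $\alpha'=\beta(X)$ is allowed in condition 2).
\end{remark}

\section{Fourier type and finite Fourier transforms}\label{fourier}

In this section we prove \eqref{growth2}. By \eqref{HY}, Fourier type $r$ implies
$\varphi_2(N)\le CN^{1/r-1/2}$. We show that this implication can be reversed
with an arbitrarily small loss in the exponent. The numbers $\varphi_2(N)$ are
studied in \cite{PW}, and a power saving in $\varphi_2(N)$ is known to give some
nontrivial Fourier type \cite{B1,B2}. We know of no reference for the exact
exponent, so we give the proof in full.

\begin{theorem}\label{typethm}
Suppose $0\le\gamma<1/2$ and $\varphi_2(2^n)\le C2^{\gamma n}$ for all $n\ge0$.
Then $X$ has Fourier type $r$ whenever $1/2+\gamma<1/r<1$. Consequently,
\[
\limsup_{n\to\infty}\frac1n\log_2\varphi_2(2^n)=\frac1{p(X)}-\frac12 .
\]
\end{theorem}

Two lemmas come first. The first allows us to move the nodes of the Fourier
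matrix off the integers.

\begin{lemma}\label{sieve}
Let $(\xi_k)$ and $(\tau_j)$ be finite families of real numbers, each contained
in an interval $[a,a+N)$ with integer endpoints. Let $\nu(k)$ be the number of
$k'$ with $\lfloor\xi_{k'}\rfloor=\lfloor\xi_k\rfloor$, and define $\nu'(j)$ in the
same way for $(\tau_j)$. Then for all $x_k\in X$ and $y_j\in X^*$,
\begin{multline*}
\Big|\sum_{j,k}\ex(-\xi_k\tau_j/N)\langle y_j,x_k\rangle\Big|\\
\le e^{6\pi}\sqrt N\,\varphi_2(N)\Big(\sum_k\nu(k)\|x_k\|^2\Big)^{1/2}
\Big(\sum_j\nu'(j)\|y_j\|^2\Big)^{1/2}.
\end{multline*}
\end{lemma}

\begin{proof}
A translation of either family multiplies the $x_k$ or the $y_j$ by unimodular
numbers. So we may assume that both families lie in $[0,N)$. Write
$\xi_k=a_k+u_k$ and $\tau_j=b_j+v_j$, with integers $a_k,b_j$ and
$u_k,v_j\in[0,1)$. Then $\ex(-\xi_k\tau_j/N)$ is the product of
$\ex(-a_kb_j/N)$ and three factors of the form $\ex(-f(k)g(j))$, where $f$ and
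$g$ take values in $[0,1]$. Expand these three factors in power series. Our sum
becomes a linear combination, with coefficients of total modulus at most
$e^{6\pi}$, of expressions
\[
\sum_{a,b\in\Z_N}\ex(-ab/N)\langle Y_b,X_a\rangle,
\]
in which $\|X_a\|\le\sum_{a_k=a}\|x_k\|$ and $\|Y_b\|\le\sum_{b_j=b}\|y_j\|$. Each
of them is at most $\sqrt N\varphi_2(N)\|(X_a)\|_2\|(Y_b)\|_2$ in modulus. The
Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The second lemma says that a submatrix of the Fourier matrix is no worse than
a full Fourier matrix of the same Hilbert--Schmidt norm.

\begin{lemma}\label{sparse}
Let $P$ be a prime, let $U,V\subset\Z_P$ be nonempty, and let $N$ be an integer
with $N/2\le\max\{1,|U||V|/P\}\le N$. Then the norm of
$\mathbf 1_VF_P\mathbf 1_U$ on $\ell_2(\Z_P;X)$ is at most $C_0\varphi_2(N)$,
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
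Put $s=|U|$. For $x_k\in X$, $k\in U$, and $y_j\in X^*$, $j\in V$, consider
\[
\Lambda=\sum_{j,k}\ex(-jk/P)\langle y_j,x_k\rangle .
\]
Denote by $[l]\in\{0,\dots,P-1\}$ the representative of $l\in\Z_P$. For a nonzero
$a\in\Z_P$ put
\[
\xi_k=\frac sP\,[ak]\in[0,s),\qquad\tau_j=\frac Ns\,[a^{-1}j]\in[0,NP/s).
\]
Then $\ex(-jk/P)=\ex(-\xi_k\tau_j/N)$. Since $N\le2s$, the range of $\xi$ is
covered by at most $3s/N$ consecutive intervals of length $N$, starting at $0$.
The range of $\tau$ is covered by at most $2P/s$ such intervals. Apply
Lemma~\ref{sieve} to each pair of intervals and add the results. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{Lam}
|\Lambda|\le e^{6\pi}\sqrt{6P}\,\varphi_2(N)\Big(\sum_k\nu(k)\|x_k\|^2\Big)^{1/2}
\Big(\sum_j\nu'(j)\|y_j\|^2\Big)^{1/2}.
\end{equation}

Here $\nu$ and $\nu'$ depend on $a$, while $\Lambda$ does not. Choose $a$
uniformly at random. If $k\ne k'$, then $a(k-k')$ is uniformly distributed over
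the nonzero residues. The equality $\lfloor\xi_k\rfloor=\lfloor\xi_{k'}\rfloor$
implies $|[ak]-[ak']|<P/s$, so its probability is at most
$2(P/s)/(P-1)\le4/s$. Hence the expectation of $\nu(k)$ is at most $5$. The same
holds for $\nu'(j)$, because $s/N\le P/|V|$. Averaging \eqref{Lam} and using the
Cauchy--Schwarz inequality once more, we obtain
\[
P^{-1/2}|\Lambda|\le5\sqrt6\,e^{6\pi}\varphi_2(N)\|x\|_2\|y\|_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{typethm}]
Let $P$ be a prime and suppose $|U||V|/P\le u$. Then
\begin{equation}\label{two}
\|\mathbf 1_VF_P\mathbf 1_U\|\le C\min\{u^\gamma,u^{1/2}\}
\end{equation}
on $\ell_2(\Z_P;X)$. For $u\ge1$ this follows from Lemma~\ref{sparse}, with $N$ a
power of $2$. For $u\le1$ it follows from the triangle and Cauchy--Schwarz
inequalities.

Put $\theta=1/r-1/2$, so that $\gamma<\theta<1/2$. Given $x:\Z_P\to X$, order the
points of $\Z_P$ so that $\|x(\cdot)\|$ is nonincreasing. Let $U_i$, $i\ge0$,
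consist of the points in positions $2^i,\dots,2^{i+1}-1$, and let
$a_i=2^{i/r}\max_{U_i}\|x(\cdot)\|$. Then
\[
\|\mathbf 1_{U_i}x\|_2\le2^{-i\theta}a_i,\qquad\sum_ia_i^r\le2\|x\|_r^r .
\]
Define $V_l$ and $b_l$ in the same way for $y:\Z_P\to X^*$. By \eqref{two},
\[
|\langle y,F_Px\rangle|\le CP^{-\theta}\sum_{i,l}w(2^{i+l}/P)\,a_ib_l,\qquad
w(u)=\min\{u^{\gamma-\theta},u^{1/2-\theta}\}.
\]
The sums $\sum_{i\in\Z}w(2^iu)$ are bounded uniformly in $u>0$. By Schur's test,
the double sum is at most $C\|a\|_2\|b\|_2$, and since $r<2$ this is at most
$C\|x\|_r\|y\|_r$. We have proved \eqref{HY} for all primes, with a constant
independent of the prime. So $X$ has Fourier type $r$.

This shows that the upper limit in the theorem is at least $1/p(X)-1/2$. The
opposite inequality was noted at the beginning of the section.
\end{proof}

\section{Extension to positive semigroups}\label{positive}

For positive semigroups on $L_q$, stability involves no loss of smoothness
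\cite{Weis}. A modification of our construction shows that hyperbolicity behaves
quite differently. By Lemma~\ref{suff}, the range of $\alpha$ below cannot be
extended beyond $|2/q-1|$.

\begin{theorem}
Let $1\le q<\infty$ and $0\le\alpha<|2/q-1|$. There is a positive semigroup on
$L_q(0,1)$ whose resolvent is bounded on $i\R$, but which is not
$\alpha$-hyperbolic.
\end{theorem}

\begin{proof}
We repeat the construction of Section~\ref{char} for $X=\ell_q$, with the circle
in place of $\Z_M$. Thus $H=L_q(\R/\Z;Y)$, $S_\theta$ is the rotation by $\theta$,
and
\begin{gather*}
D=c\,\frac d{d\theta},\qquad\Pi_k=\int_0^1\ex(-k\theta)S_\theta\,d\theta,\\
Q_{d,a}=\frac1d\sum_{l=0}^{d-1}\ex(-al/d)S_{l/d}.
\end{gather*}
If $\lambda/c=\zeta+2\pi ik$ with $\re\zeta>0$ and $|\im\zeta|\le\pi$, then
\[
(\lambda-D)^{-1}=\frac1{c(1-e^{-\zeta})}\int_0^1e^{-\zeta\theta}\ex(-k\theta)S_\theta\,d\theta .
\]
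Hence Lemma~\ref{far} holds with the same proof. So do assertions a)--c) of
Lemma~\ref{realize}, where now $x=\tilde f$ and $e^{tD}=S_{ct}$ is an isometry.
Taking the direct sum over $n$, we obtain a generator $A=D+B$ with
\[
s_0(A)\le1<\omega_\alpha(\T)\le2
\]
on a space $Z$ that is lattice isometric to $L_q(0,1)$. Here $D$ generates a
group of positive isometries. Fix $a$ with $1<a<\omega_\alpha(\T)$.

On each summand $B$ is a finite sum of rotations with matrix coefficients. If we
replace all matrix entries by their moduli, then each $Q_{d,b}$ becomes an
average of rotations, and each rank one operator $m(k)$ keeps its norm. So the
resulting positive operator still has norm at most $2$. Splitting the entries
into the positive and negative parts of their real and imaginary parts, we can
write $B=\sum_{j=0}^3i^jB_j$, where $B_j\ge0$ and $\|B_j\|\le2$.

Let $W$ be the cyclic permutation of the coordinates of the $\ell_q$-sum $Z^4$,
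which is again lattice isometric to $L_q(0,1)$. The operator
\[
\tilde A=D+\sum_{j=0}^3B_jW^j+20W-a
\]
generates a positive semigroup on $Z^4$. This space is the direct sum of the four
eigenspaces of $W$, each a copy of $Z$. On the eigenspace $W=i^l$ we have
\[
\tilde A=D+\sum_{j=0}^3i^{jl}B_j+20i^l-a .
\]
For $l=0,2$ this is a perturbation of $D\pm20-a$ by an operator of norm at most
$8$, so its resolvent is bounded on $i\R$. For $l=1$ it is $A+20i-a$, and for
$l=3$ it is the complex conjugate of that operator. In both cases $s_0<0$. Thus
the resolvent of $\tilde A$ is bounded on $i\R$. However, the summand with $l=1$
has $s_0<0$ and $\omega_\alpha>0$. It is not $\alpha$-hyperbolic, and therefore
neither is the whole semigroup.
\end{proof}

\section{Spaces with an unconditional basis}\label{few}

In Theorem~\ref{main} the structure of an $\ell_q$-sum was used to add up the
operators $A_n$. We now show that an unconditional basis is no substitute for it.

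W.~T.~Gowers \cite{Gow} constructed a space with an unconditional basis $(e_n)$
such that $\|\sum_{n\le N}\pm e_n\|\ge N/\log_2(N+1)$. This space has no
nontrivial type, so $p(X)=1$. By \cite[Section 5.1]{GM}, it has the following
property:
\begin{equation}\label{DS}
\text{every bounded operator is diagonal plus strictly singular.}
\end{equation}
A weak Hilbert space with an unconditional basis and property \eqref{DS} is
constructed in \cite{ABR}. The property passes to complexifications, and it
clearly fails for Hilbert spaces.

\begin{theorem}\label{gowers}
Let $X$ have an unconditional basis satisfying \eqref{DS}. Then
$\omega_0(\T)=s_0(A)$ for every strongly continuous semigroup on $X$.
\end{theorem}

Let $(e_n)$ be the normalized basis and $(e_n^*)$ the coordinate functionals. For
$V\in\mathcal L(X)$ put $d_n(V)=\langle e_n^*,Ve_n\rangle$. The following
consequences of \eqref{DS} are essentially in \cite{GM}.

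\begin{lemma}\label{diag}
Let $V,W\in\mathcal L(X)$. Then $d_n(VW)-d_n(V)d_n(W)\to0$. If $z\in\sigma(V)$ is
not an eigenvalue, then $z$ is a cluster point of $(d_n(V))$.
\end{lemma}

\begin{proof}
The basis is weakly null. Otherwise a subsequence would span a complemented copy
of $\ell_1$, and the shift on this subsequence would violate \eqref{DS}.

We claim that $d_n(V)\to0$ if $V$ is strictly singular. Suppose that
$|d_n(V)|\ge\delta>0$ for all $n$ in an infinite set $K$. The entries
$\langle e_j^*,Ve_n\rangle$ tend to zero along each row and each column. So,
passing to a subset, we may assume that the off-diagonal entries with $j,n\in K$
are absolutely summable. Then the compression of $V$ to the closed span of
$(e_n)_{n\in K}$ is a compact perturbation of an invertible diagonal operator. It
cannot be strictly singular, and the claim follows.

By the claim and \eqref{DS}, every $V$ differs from the diagonal operator with
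entries $d_n(V)$ by a strictly singular operator. Since such operators form an
ideal, the first assertion follows from the claim. If $z$ is not a cluster point
of $(d_n(V))$, then $z-V$ is a strictly singular perturbation of a Fredholm
operator of index zero. Hence it is Fredholm of index zero, which gives the second
assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gowers}]
Suppose $s_0(A)<\omega_0(\T)$. After rescaling, $\omega_0(\T)=0$. Take
$z\in\sigma(T_1)$ with $|z|=1$. It is not an eigenvalue, by the spectral mapping
theorem for the point spectrum. Write $d_n(t)=d_n(T_t)$. By Lemma~\ref{diag} we
may pass to a subsequence along which
\begin{equation}\label{approx}
d_n(1)\to z,\qquad d_n(t+s)-d_n(t)d_n(s)\to0\quad(t,s\ge0).
\end{equation}
Moreover, $|d_n(t)|\le Ce^{t/2}$. The Laplace transforms
$\Phi_n(\lambda)=\langle e_n^*,R(\lambda)e_n\rangle$ of the functions $d_n$ are
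holomorphic and locally uniformly bounded on $\{\re\lambda>s_0(A)\}$, and so are
their vertical translates.

Put $g_n(t)=e^{-t}d_n(t)$ for $t>0$ and $g_n(t)=0$ for $t<0$. By \eqref{approx}
and dominated convergence,
\begin{equation}\label{conv}
tg_n-g_n*g_n\to0\quad\text{in }L_1(\R)\cap L_2(\R).
\end{equation}
For the same reason $\int_0^1t(1-t)d_n(t)d_n(1-t)\,dt\to z/6$. So, by the
Cauchy--Schwarz inequality, $\liminf\|tg_n\|_{L_2}>0$. On the other hand,
Plancherel's theorem gives
\[
\|g_n*g_n\|_{L_2}\le\|\hat g_n\|_{L_\infty}\|g_n\|_{L_2},
\]
and the norms $\|g_n\|_{L_2}$ are bounded. Since $\hat g_n(s)=\Phi_n(1+is)$, there
are real numbers $s_n$ with $\liminf|\Phi_n(1+is_n)|>0$.

Passing to a subsequence once more, we may assume that $e^{-is_n}z\to z_1$, that
$\Phi_n(\cdot+is_n)\to\Phi$ locally uniformly on $\{\re\lambda>s_0(A)\}$, and that
\[
\int_0^1e^{-(\lambda+is_n)t}d_n(t)\,dt\to\Psi(\lambda)
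\]
locally uniformly on $\mathbb C$. Then $|z_1|=1$, $\Phi(1)\ne0$, and $\Psi$ is
entire. By \eqref{conv}, $\Phi_n'+\Phi_n^2\to0$ uniformly on $\{\re\lambda\ge1\}$.
Hence $\Phi'=-\Phi^2$, that is,
\[
\Phi(\lambda)=\frac1{\lambda-\mu}\quad\text{with}\quad\re\mu\le s_0(A)<0 .
\]
Finally, by \eqref{approx} and dominated convergence,
\begin{align*}
\Phi_n(\lambda)-\int_0^1e^{-\lambda t}d_n(t)\,dt
&=e^{-\lambda}\int_0^\infty e^{-\lambda t}d_n(t+1)\,dt\\
&=ze^{-\lambda}\Phi_n(\lambda)+o(1)
\end{align*}
uniformly on $\{\re\lambda\ge1\}$. Replacing $\lambda$ by $\lambda+is_n$ and
passing to the limit, we get $1-z_1e^{-\lambda}=(\lambda-\mu)\Psi(\lambda)$. Both
sides are entire, so $e^\mu=z_1$. Thus $\re\mu=0$, a contradiction.
\end{proof}

\begin{corollary}
There is a Banach space $X$ with an unconditional basis such that
$\omega_0(\T)=s_0(A)$ for every semigroup on $X$, whereas on $\ell_2(X)$ the
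inequality $\omega_\alpha(\T)\le s_0(A)$ fails for every $\alpha<1$.
\end{corollary}

\begin{proof}
Apply Theorems~\ref{gowers} and \ref{main} to the space of Gowers.
\end{proof}

\begin{remark}
Theorem~\ref{gowers} concerns growth bounds only. We do not know whether, on these
spaces, boundedness of the resolvent on $i\R$ implies hyperbolicity.
\end{remark}

\end{document}
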